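\documentclass[11pt, oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Hyp}{{\mathbb H}}
\newcommand{\psl}{\mathrm{PSL}_2\R}
\newcommand{\curves}{\mathcal{C}}
\newcommand{\nuG}{\nu_{\mathcal{G}}}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Invariant measures via twist flows]{Invariant measures on Deroin--Tholozan components via twist flows}
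\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Bouilly and Maret: on a Deroin--Tholozan component, every ergodic probability measure for the mapping class group is uniform on a finite orbit or equal to the Goldman measure. We show directly that an invariant measure without atoms is preserved by twist flows. The geometric input is that a point of the hyperbolic plane is determined by its distances to three points of a circle.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivations and result}
Deroin and Tholozan found compact components in the relative $\psl$-character varieties of a sphere with $n\geq 4$ punctures~\cite{DT}. The pure mapping class group acts on these \emph{DT components} and preserves their normalized symplectic volume, the \emph{Goldman measure}. Maret proved that this measure is ergodic~\cite{Maret}, and Bouilly--Faraco--Maret proved that infinite orbits are dense~\cite{BFM}. The purpose of this note is to give a simple proof of the following classification, due to Bouilly--Maret~\cite{BM}.

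\begin{thma}\label{main-thm}
On a DT component, the Goldman measure is the only atom-free Borel probability measure invariant under the pure mapping class group. Consequently, every ergodic invariant probability measure is the uniform measure on a finite orbit or the Goldman measure.
\end{thma}

The case $n=4$ is due to Cantat--Dupont--Martin-Baillon~\cite[Corollary~3.3]{CDM}, who build on~\cite{CL,CD}. For $n\geq 5$, the only earlier argument we know of is that of~\cite{BM}. It disintegrates the measure along two fibrations by Lagrangian tori and has three main ingredients. Each torus is shown to be null, by an induction that ends in a long trigonometric computation. Two pants decompositions with transverse fibrations are built at each point, by a second induction. The ergodicity theorem of~\cite{Maret} then identifies the measure. Our proof needs none of the three. It uses no pants decompositions, action-angle coordinates or conditional measures, and nothing about orbit closures.

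\subsection{Strategy of the proof}
A simple closed curve $c$ has a rotation angle $\vartheta_c$, whose Hamiltonian flow is a circle action. The Dehn twist along $c$ turns each circle by $\vartheta_c$. An invariant measure $\mu$ is therefore preserved by the flow on the set where $\vartheta_c/\pi$ is irrational. The difficulty lies in the rational level sets of $\vartheta_c$, which might carry mass even if $\mu$ has no atoms. We handle them with two observations.
\begin{enumerate}
    \item Away from countably many points, there is a curve $c$ with irrational angle such that $\vartheta_c$ and the angles that vary along its circle have differentials spanning the cotangent space (Proposition~\ref{prop:spanning}).
    \item Almost everywhere, an angle that varies along the circle of an irrational angle is itself irrational (Lemma~\ref{lem:spreading}).
\end{enumerate}
So, at almost every point, the circles of irrational angles span the tangent space. By~(2) again, a rational angle is constant along all these circles. Its differential vanishes, and its flow fixes the point. Thus $\mu$ is invariant under all the flows, which forces it to be the Goldman measure.

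Several ideas are borrowed. Replacing Dehn twists by flows that span the tangent space is the method of Goldman--Xia~\cite{GX}, applied to DT components in~\cite{Maret}. March\'e--Wolff generated cotangent spaces starting from a single elliptic curve of infinite order on a closed surface~\cite[Section~6]{MW}. These works concern the symplectic measure, for which rational level sets are automatically null. Passing irrationality from one curve to others is a step in the study of orbit closures in~\cite{BFM}, and~(2) is a measure-theoretic version of it. What we add is the elementary statement~(1), whose exceptional set is countable and hence null for every atom-free measure, and the double use of~(2).

\begin{rmk}\label{rem:resonances}
Rational level sets also need attention in the approach of~\cite{BM}. In Section~5.3 of the May 2026 version, the points of the moment polytope whose coordinates satisfy a rational relation with $\pi$ are treated as a countable set. For $n\geq 5$ they fill countably many hyperplanes, so discarding them requires more than the nullity of each torus. No joint irrationality condition arises below, because we use one circle action at a time.
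\end{rmk}

\subsection{Organization of the paper}
Section~\ref{sec:preliminaries} sets up notation and states the two foundational facts that we quote. Observation~(1) is proved in Section~\ref{sec:transversality}. Section~\ref{sec:flows} proves~(2) and the invariance under flows, from which Theorem~\ref{main-thm} is deduced in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:preliminaries}
\subsection{Rotations}
Equip $\mathfrak{sl}_2\R$ with the non-degenerate form $\langle P,Q\rangle=-\frac12\tr(PQ)$. We view the hyperbolic plane $\Hyp$ as the sheet of $\langle P,P\rangle=1$ containing $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, with $\psl$ acting by conjugation. Then $\langle P,Q\rangle=\cosh d(P,Q)$, and geodesics are the intersections of $\Hyp$ with linear planes. The matrix
\[
R_P^t=\cos(t/2)\,I+\sin(t/2)\,P
\]
acts as the rotation of angle $t$ about $P\in\Hyp$. An element of $\psl$ is \emph{elliptic} if it equals $\pm R_P^t$ with $t\in(0,2\pi)$. Its \emph{center} $P$ is its only fixed point in $\Hyp$. Both $P$ and the \emph{angle} $t$ are real-analytic functions of the element.

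\subsection{DT components}
Let $S$ be an oriented sphere with $n\geq 4$ punctures. Assign an angle $\alpha_p\in(0,2\pi)$ to each puncture $p$, so that $\sum\alpha_p>2\pi(n-1)$ or $\sum\alpha_p<2\pi$. A reflection of $\Hyp$ exchanges the two cases. The relative character variety is the space of conjugacy classes of representations $\rho\colon\pi_1S\to\psl$ sending a positive loop around each $p$ to an elliptic element of angle $\alpha_p$. Its compact component is the \emph{DT component}, which we denote by $X$. The pure mapping class group $\PMod(S)$ acts on $X$ by pre-composition.

\begin{fact}[{\cite[Theorem~4, Lemma~3.2]{DT}, see also~\cite[Section~2]{Maret}}]\label{fact:DT}
With the Goldman form, $X$ is a compact connected symplectic manifold of dimension $2(n-3)$. If $[\rho]\in X$, then $\rho$ sends every non-trivial simple closed curve to an elliptic element.
\end{fact}

The smooth structure is the quotient one, so tangent vectors to $X$ are represented by smooth paths of representations. We write $\nuG$ for the Goldman measure, that is, the Liouville measure scaled to have mass one.

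\subsection{Curves around two punctures}
Fix standard generators of $\pi_1S$, one positive loop around each puncture, with trivial product. A \emph{geometric system} is a tuple $(c_1,\ldots,c_n)$ obtained from them by a sequence of the mutually inverse \emph{Hurwitz moves}
\begin{align}
(c_k,c_{k+1})&\longmapsto(c_{k+1},\;c_{k+1}^{-1}c_kc_{k+1}),\label{eq:left}\\
(c_k,c_{k+1})&\longmapsto(c_kc_{k+1}c_k^{-1},\;c_k).\label{eq:right}
\end{align}
It again consists of peripheral generators with $c_1\cdots c_n=1$. Given $[\rho]\in X$, we write $C_k$ for the center of $\rho(c_k)$. The angles being prescribed, the points $C_1,\ldots,C_n$ determine $\rho$.

Let $\curves\subset\pi_1S$ be the countable set of products $c_1c_2$, taken over all geometric systems. Hurwitz moves are induced by homeomorphisms of $S$, namely half twists, so every element of $\curves$ is represented by a simple closed curve around two punctures. From now on, a \emph{curve} is an element of $\curves$. Each geometric system provides two families of curves.
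\begin{itemize}
    \item The products $c_ic_j$ with $i<j$. Indeed, moves~\eqref{eq:left} bring $c_i$ to the first position and then $c_j$ to the second.
    \item The products $(c^mc_1c^{-m})c_k$ with $c=c_1c_2$, $m\geq 0$ and $k\geq 3$. Indeed, applying~\eqref{eq:right} twice to $(c_1,c_2)$ conjugates both entries by $c$, which reduces this case to the previous one.
\end{itemize}

For a curve $c$, let $\vartheta_c\colon X\to(0,2\pi)$ send $[\rho]$ to the angle of $\rho(c)$. It is a smooth function by Fact~\ref{fact:DT}. Angles of curves control the distances between centers.

\begin{lem}\label{lem:cosines}
For every geometric system and all $i<j$, there are constants $A,B$ such that
\[
\cosh d(C_i,C_j)=\langle C_i,C_j\rangle=A+B\cos(\vartheta_{c_ic_j}/2)\quad\text{on }X.
\]
\end{lem}
\begin{proof}
Let $a,b$ be the angles of $\rho(c_i),\rho(c_j)$, and let $P,\vartheta$ be the center and angle of $\rho(c_ic_j)$. Then $R_{C_i}^aR_{C_j}^b=\varepsilon R_P^\vartheta$ with $\varepsilon=\pm1$. The sign $\varepsilon$ is a continuous function on $X$, hence constant. Taking traces gives
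\[
\cos(a/2)\cos(b/2)-\sin(a/2)\sin(b/2)\langle C_i,C_j\rangle=\varepsilon\cos(\vartheta/2),
\]
and the two sines are nonzero.
\end{proof}

\subsection{Twist flows}
Let $c=c_1c_2$ for some geometric system, and let $P$ be the center of $\rho(c)$. The \emph{twist flow} of $c$ is defined by $\Phi_c^t([\rho])=[\rho_t]$, where
\begin{equation}\label{eq:flow}
\rho_t(c_k)=\begin{cases}
R_P^t\,\rho(c_k)\,R_P^{-t}&\text{if }k=1,2,\\
\rho(c_k)&\text{if }k\geq 3.
\end{cases}
\end{equation}
It turns $C_1,C_2$ about $P$ and leaves $C_3,\ldots,C_n$ in place. It is $2\pi$-periodic and preserves $\vartheta_c$. The Dehn twist $\tau_c\in\PMod(S)$, taken in the appropriate direction, conjugates $c_1,c_2$ by $c$ and fixes the other generators. Hence
\begin{equation}\label{eq:twist}
\tau_c(x)=\Phi_c^{\vartheta_c(x)}(x)\quad\text{for all }x\in X.
\end{equation}

\begin{fact}[{\cite{Goldman}, \cite[Proposition~3.3]{DT}}]\label{fact:Hamiltonian}
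The vector field $\xi_c$ generating $\Phi_c$ is the Hamiltonian vector field of $\vartheta_c$, up to a nonzero constant factor fixed by the normalization of the Goldman form.
\end{fact}

\begin{defn}
Let $b,c$ be curves and $x\in X$. We say that $c$ is \emph{irrational at $x$} if $\vartheta_c(x)\notin\pi\Q$, and we write $I_c$ for the Borel set of such points. We say that $c$ \emph{moves $b$ at $x$} if the function $t\mapsto\vartheta_b(\Phi_c^t(x))$ is not constant.
\end{defn}

\section{Transversality from a single curve}\label{sec:transversality}
\subsection{Overview}
This section contains all the geometry that we need.

\begin{prop}\label{prop:spanning}
There is a countable set $Z\subset X$ with the following property. For every $x\in X\setminus Z$, there is a curve $c$, irrational at $x$, such that $T_x^*X$ is spanned by $d\vartheta_c$ and the differentials $d\vartheta_e$ of the curves $e$ that $c$ moves at $x$.
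\end{prop}

We first choose generators adapted to $x$, and then locate their centers by measuring distances to three points.

\subsection{Choosing the generators}
The next lemma plays the role that~\cite[Proposition~2]{FM} plays in~\cite{BM}: it removes coincidences between centers by a change of generators.

\begin{lem}\label{lem:generators}
For every $x=[\rho]$ outside a countable set $Z\subset X$, there is a geometric system such that $c=c_1c_2$ is irrational at $x$ and the center $P$ of $\rho(c)$ differs from all of $C_1,\ldots,C_n$.
\end{lem}
\begin{proof}
Let $\Lambda\subset\R$ be the $\Q$-span of $\pi$ and the angles $\alpha_p$. Fix a geometric system and set
\[
Z=\{x\in X:\vartheta_{c_ic_j}(x)\in\Lambda\text{ for all }i<j\}.
\]
By Lemma~\ref{lem:cosines}, the distances $d(C_i,C_j)$ take countably many values on $Z$. They determine $(C_1,\ldots,C_n)$ up to an isometry of $\Hyp$, possibly reversing orientation, and so leave at most two choices for $[\rho]$. Thus $Z$ is countable.

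Let $x\notin Z$. After Hurwitz moves, we may assume that $\vartheta_c(x)\notin\Lambda$ for $c=c_1c_2$. In particular, $c$ is irrational at $x$. If one of $\rho(c_1),\rho(c_2)$ fixed $P$, so would the other. Angles of rotations with a common center add modulo $2\pi$, so this would give $\vartheta_c(x)\in\Lambda$. Hence $C_1,C_2\neq P$. For the same reason, since $c^{-1}=c_3\cdots c_n$, the points $C_3,\ldots,C_n$ are not all equal to $P$.

If some of them equal $P$, pick $k\geq 3$ such that exactly one of $C_k,C_{k+1}$ does. If $C_k=P$, the move~\eqref{eq:left} replaces these two centers by $C_{k+1}$ and $\rho(c_{k+1})^{-1}P$. If $C_{k+1}=P$, the move~\eqref{eq:right} replaces them by $\rho(c_k)P$ and $C_k$. In each case both new centers differ from $P$, because an elliptic element fixes only its center. The curve $c$ and the other centers are unchanged. We repeat until no center equals $P$.
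\end{proof}

\subsection{Locating the centers}
\begin{proof}[Proof of Proposition~\ref{prop:spanning}]
Let $x=[\rho]\notin Z$ and take the geometric system given by Lemma~\ref{lem:generators}. Consider the curves
\[
e_{m,k}=(c^mc_1c^{-m})c_k,\qquad m=0,1,2,\quad k=3,\ldots,n.
\]
The center of $\rho(c^mc_1c^{-m})$ is $Q_m=\rho(c)^mC_1$. By Lemma~\ref{lem:cosines}, $\langle Q_m,C_k\rangle$ is a smooth function of $\vartheta_{e_{m,k}}$. The flow $\Phi_c$ turns $Q_m$ about $P$ and fixes $C_k$. Both points differ from $P$, so their distance varies. Therefore $c$ moves every $e_{m,k}$ at $x$.

It remains to show that a vector $v\in T_xX$ annihilated by $d\vartheta_c$ and all the $d\vartheta_{e_{m,k}}$ is zero. Represent $v$ by a smooth path of representations through $\rho$, and denote derivatives at $\rho$ by a dot. We have $C_1\neq C_2$, since otherwise both would equal $P$. After conjugating by a smooth path in $\psl$, we may thus assume that $C_1$ is constant and that $C_2$ stays on a fixed geodesic ray issuing from $C_1$. Since $d\vartheta_c(v)=0$, Lemma~\ref{lem:cosines} shows that $d(C_1,C_2)$ has zero derivative, so $\dot C_2=0$. Each $Q_m$ is a smooth function of $(C_1,C_2)$, hence $\dot Q_m=0$. The condition $d\vartheta_{e_{m,k}}(v)=0$ now gives
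\[
\langle Q_m,\dot C_k\rangle=0,\qquad m=0,1,2,\quad k=3,\ldots,n.
\]
As $c$ is irrational at $x$, the points $Q_0,Q_1,Q_2$ are distinct points of a circle about $P$. They do not lie on a geodesic, so they form a basis of $\mathfrak{sl}_2\R$. We conclude that $\dot C_k=0$ for every $k$, and so $v=0$.
\end{proof}

\section{Invariance under twist flows}\label{sec:flows}
\subsection{Overview}
Throughout this section, $\mu$ is a $\PMod(S)$-invariant Borel probability measure on $X$. Our aim is the following statement.

\begin{prop}\label{prop:flows}
If $\mu$ has no atoms, then it is invariant under $\Phi_b$ for every curve $b$.
\end{prop}

We treat $I_b$ first and its complement afterwards.

\subsection{Irrational angles}
The first lemma is the standard consequence of the equidistribution of irrational rotations.

\begin{lem}\label{lem:irrational}
For every curve $c$, the restriction of $\mu$ to $I_c$ is invariant under $\Phi_c$.
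\end{lem}
\begin{proof}
Let $f\colon X\to\R$ be continuous and put $\bar f(x)=\frac1{2\pi}\int_0^{2\pi}f(\Phi_c^t(x))\,dt$. By~\eqref{eq:twist} and equidistribution, the averages $\frac1N\sum_{m=1}^{N}f\circ\tau_c^m$ converge to $\bar f$ at every point of $I_c$. Both $\mu$ and $I_c$ are $\tau_c$-invariant, so dominated convergence yields
\[
\int_{I_c}f\,d\mu=\int_{I_c}\bar f\,d\mu.
\]
The right-hand side does not change when $f$ is replaced by $f\circ\Phi_c^s$.
\end{proof}

\begin{lem}\label{lem:spreading}
For $\mu$-almost every $x$, the following holds for all curves $b$ and $c$. If $c$ is irrational at $x$ and moves $b$ at $x$, then $b$ is irrational at $x$.
\end{lem}
\begin{proof}
There are countably many curves, so we may fix $b$ and $c$. The set $E\subset I_c$ where the implication fails is Borel, because moving $b$ is an open condition on $x$. For any $x\in X$, the function $t\mapsto\vartheta_b(\Phi_c^t(x))$ is real-analytic by~\eqref{eq:flow}. If it is constant, the $\Phi_c$-orbit of $x$ misses $E$. Otherwise it takes values in $\pi\Q$ at only countably many times. In both cases $\{t:\Phi_c^t(x)\in E\}$ is countable. Lemma~\ref{lem:irrational} and Fubini's theorem give
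\[
2\pi\,\mu(E)=\int_{I_c}\int_0^{2\pi}\mathbf 1_E(\Phi_c^t(x))\,dt\,d\mu(x)=0.\qedhere
\]
\end{proof}

\subsection{Rational angles}
\begin{proof}[Proof of Proposition~\ref{prop:flows}]
Since $\mu$ has no atoms, $\mu(Z)=0$. So almost every $x$ satisfies the conclusions of both Proposition~\ref{prop:spanning} and Lemma~\ref{lem:spreading}. Fix such a point. The curve $c$ from Proposition~\ref{prop:spanning} is irrational at $x$, and hence so is every curve that it moves at $x$. By Fact~\ref{fact:Hamiltonian}, it follows that
\begin{equation}\label{eq:span}
T_xX=\operatorname{span}\{\xi_e(x): e\in\curves\text{ is irrational at }x\}.
\end{equation}
Suppose that $x\notin I_b$. By Lemma~\ref{lem:spreading} again, none of the curves $e$ in~\eqref{eq:span} moves $b$ at $x$, so $d\vartheta_b(\xi_e(x))=0$ for all of them. Thus $d\vartheta_b$ vanishes at $x$, and $x$ is a fixed point of $\Phi_b$ by Fact~\ref{fact:Hamiltonian}.

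The restriction of $\mu$ to $X\setminus I_b$ is therefore carried by fixed points of $\Phi_b$, so it is $\Phi_b$-invariant. The restriction to $I_b$ is $\Phi_b$-invariant by Lemma~\ref{lem:irrational}.
\end{proof}

\section{Proof of Theorem~\ref{main-thm}}\label{sec:proof}
\subsection{Measures without atoms}
Let $\mu$ be an invariant probability measure with no atoms. Let $\Omega\subset X$ be the open set where the vector fields $\xi_c$, $c\in\curves$, span the tangent space. Its complement is countable by Proposition~\ref{prop:spanning}. Hence $\mu(\Omega)=\nuG(\Omega)=1$, and $\Omega$ is connected because $X$ is a connected manifold of dimension at least two.

Every point of $\Omega$ lies in a ball $U$ of a Darboux chart on which some of the $\xi_c$ form a frame $\xi_1,\ldots,\xi_{2n-6}$. In this chart $\nuG$ is a constant multiple of Lebesgue measure, and the Hamiltonian fields $\xi_i$ are divergence-free. Write a coordinate vector field as $\partial_j=\sum_ia_i\xi_i$ with $a_i\in C^\infty(U)$. For $f\in C_c^\infty(U)$ we have
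\[
\partial_jf=\dv(f\partial_j)=\sum_i\dv(fa_i\xi_i)=\sum_i\xi_i(fa_i).
\]
By Proposition~\ref{prop:flows}, $\int\xi_i(g)\,d\mu=0$ for every $g\in C^\infty(X)$. Therefore $\int\partial_jf\,d\mu=0$ for all $j$ and $f$. A distribution on a ball whose partial derivatives all vanish is constant, so $\mu=\kappa_U\,\nuG$ on $U$ for some $\kappa_U\geq 0$. These constants agree on overlapping balls. As $\Omega$ is connected, they are all equal, and comparing total masses gives $\mu=\nuG$.

\subsection{Measures with atoms}
Let $\mu$ be an ergodic invariant probability measure with an atom $x$. All points in the orbit of $x$ have the same positive mass, so the orbit is finite. By ergodicity it has full measure, and $\mu$ is the uniform measure on it. This completes the proof of Theorem~\ref{main-thm}.\qed

\begin{rmk}
The ergodicity of $\nuG$ was not used, and it follows from Theorem~\ref{main-thm}: the normalized restriction of $\nuG$ to an invariant set of positive measure is invariant and atom-free, so it equals $\nuG$. Moreover, in the atom-free case the group entered only through Lemma~\ref{lem:irrational}, whose proof works for any nonzero power of $\tau_c$. Theorem~\ref{main-thm} thus holds for every subgroup of $\PMod(S)$ containing a nonzero power of $\tau_c$ for each $c\in\curves$, and in particular for subgroups of finite index.
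\end{rmk}

\begin{thebibliography}{CDMB24}

\bibitem[BFM24]{BFM}
Y.~Bouilly, G.~Faraco, and A.~Maret, \emph{Mapping class group orbit closures for Deroin--Tholozan representations}, arXiv:2411.10269 (2024).

\bibitem[BM26]{BM}
Y.~Bouilly and A.~Maret, \emph{Invariant measures for Deroin--Tholozan representations}, arXiv:2605.02823 (2026).

\bibitem[CD21]{CD}
S.~Cantat and R.~Dujardin, \emph{Invariant measures for large automorphism groups of projective surfaces}, arXiv:2110.04213 (2021).

\bibitem[CDMB24]{CDM}
S.~Cantat, C.~Dupont, and F.~Martin-Baillon, \emph{Dynamics on Markov surfaces: classification of stationary measures}, arXiv:2404.01721 (2024).

\bibitem[CL09]{CL}
S.~Cantat and F.~Loray, \emph{Dynamics on character varieties and Malgrange irreducibility of Painlev\'e VI equation}, Ann. Inst. Fourier \textbf{59} (2009), 2927--2978.

\bibitem[DT19]{DT}
B.~Deroin and N.~Tholozan, \emph{Supra-maximal representations from fundamental groups of punctured spheres to $\mathrm{PSL}(2,\R)$}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{52} (2019), 1305--1329.

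\bibitem[FM23]{FM}
A.~Fenyes and A.~Maret, \emph{The geometry of Deroin--Tholozan representations}, preprint (2023).

\bibitem[Gol86]{Goldman}
W.~M. Goldman, \emph{Invariant functions on Lie groups and Hamiltonian flows of surface group representations}, Invent. Math. \textbf{85} (1986), 263--302.

\bibitem[GX11]{GX}
W.~M. Goldman and E.~Z. Xia, \emph{Ergodicity of mapping class group actions on $\mathrm{SU}(2)$-character varieties}, Geometry, rigidity, and group actions, Univ. Chicago Press, 2011; arXiv:0901.1402.

\bibitem[Mar22]{Maret}
A.~Maret, \emph{Ergodicity of the mapping class group action on Deroin--Tholozan representations}, Groups Geom. Dyn. \textbf{16} (2022), 1341--1368.

\bibitem[MW16]{MW}
J.~March\'e and M.~Wolff, \emph{The modular action on $\mathrm{PSL}_2(\R)$-characters in genus 2}, Duke Math. J. \textbf{165} (2016), 371--412.

\end{thebibliography}
\end{document}
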